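\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\pa}{\partial}
\newcommand{\vphi}{\varphi}
\newcommand{\cs}{\mathcal C}
\newcommand{\Bn}{\mathcal B_n}
\newcommand{\fn}{\mathring f}
\newcommand{\uno}{\mathring u_1}
\newcommand{\unt}{\mathring u_2}
\newcommand{\kin}[1]{\|#1\|_{\mathrm{kin}}}
\newcommand{\hm}[1]{\|#1\|_{H^{-1}}}

\begin{document}

\title[The VKG system without velocity averaging]
{Global Weak Solutions of the Relativistic Vlasov-Klein-Gordon System
without Velocity Averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kunzinger, Rein, Steinbauer, and Teschl proved that the relativistic
Vlasov-Klein-Gordon system has global weak solutions if the initial particle
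density obeys an explicit size condition. We give a short, elementary proof of
their theorem. Since particles are slower than light, the error in the force
along an approximating sequence is, up to a small remainder, the transport
derivative of a small function. One integration by parts therefore replaces
the velocity averaging lemma. The proof works under a weaker size condition.
\end{abstract}

\maketitle

\section{Introduction}

In collisionless kinetic theory particles move in a field of which they are
themselves the source. When the field obeys a hyperbolic equation, the
conservation laws give only weak compactness for the particle density and for
the force. The central problem in constructing weak solutions is then to pass
to the limit in the product of the two. Since the work of DiPerna and Lions
\cite{DL} the standard tool for this has been velocity averaging. In this paper
we show that a simpler argument is available for the relativistic
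Vlasov-Klein-Gordon system
\begin{gather}
\pa_t f+\hat v\cdot\pa_x f-\pa_x u\cdot\pa_v f=0,\label{vl}\\
\pa_t^2u-\Delta u+u=-\rho,\label{kg}\\
\rho(t,x)=\int f(t,x,v)\,dv.\label{rhodef}
\end{gather}
The unknowns are the density $f(t,x,v)\ge0$ of particles with position
$x\in\R^3$ and momentum $v\in\R^3$, and the real scalar field $u(t,x)$. The
particle velocity is $\hat v=v/\sqrt{1+|v|^2}$. The energy of the system is
\begin{equation}\label{energy}
E=\iint\sqrt{1+|v|^2}\,f\,dx\,dv
+\frac12\int\bigl(|\pa_tu|^2+|\pa_xu|^2+u^2\bigr)\,dx+\int\rho u\,dx,
\end{equation}
and we call its three terms $E_K$, $E_F$, and $E_C$. The last one has no sign.
Kunzinger, Rein, Steinbauer, and Teschl \cite[Thm.~4.2]{KRST} found a size
condition on the initial density under which $E$ nevertheless controls $E_K$
and $E_F$, and they constructed global weak solutions for such data. Our
Theorem~\ref{main} contains their result in full.

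The main idea is as follows. Let $D:=\pa_t+\hat v\cdot\pa_x$. Then
\begin{equation}\label{factor}
L_v:=1-\Delta+(\hat v\cdot\pa_x)^2
=D\,(\hat v\cdot\pa_x-\pa_t)+(\pa_t^2-\Delta+1),
\end{equation}
and $L_v$ is elliptic in $x$ because $|\hat v|<1$. We apply $\pa_xL_v^{-1}$ to
this identity and let it act on the error $z_n$ of an approximate field. This
gives $\pa_xz_n=Dw_n+r_n$, where $w_n$, $\pa_vw_n$, and $r_n$ tend to zero
\emph{strongly} in $L^2_{\mathrm{loc}}$. The remaining derivative $D$ is
removed by testing the approximate Vlasov equation with a cut-off multiple of
$w_n$.

This step takes the place of the averaging lemma and of the compactness
argument in $H^{1/4}$ in \cite{KRST}. It does not involve the weak limit of
the particle densities, so unbounded data are handled by a plain truncation,
with no renormalized limits to identify. We also simplify the approximation.
If one cuts off the high frequencies of the field, the system becomes an
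ordinary differential equation in a Banach space, and it conserves the energy
\eqref{energy} itself. Hence we need no Bessel kernels, no separate iteration
scheme, no auxiliary field with a modified energy, and no smoothing of the
initial density. Beyond basic measure theory and functional analysis, the
proof uses the theorems of Picard-Lindel\"of, Liouville, Plancherel,
Arzel\`a-Ascoli, and Rellich, and Sobolev's inequality.

Section~2 contains the decomposition of the gradient of a Klein-Gordon field,
and Section~3 the regularized system. In Section~4 we estimate the coupling
energy, state the theorem, and pass to the limit.

Let us finally describe related work and the origin of the ideas we use. The
proof in \cite{KRST} follows the treatment of the Vlasov-Maxwell system in
\cite{DL,KR} and relies on the averaging lemma of \cite{GLPS,DL}. The closest
simplification known to us is Rein's proof \cite{R} for the relativistic
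Vlasov-Maxwell system, which assumes a bounded initial density and retains the
averaging lemma. The gap between particle speed and wave speed was exploited
by Glassey and Strauss \cite{GS} for classical solutions. Combining the wave
and transport operators into an elliptic one, as in \eqref{factor}, is the
idea behind the nonresonant smoothing of Bouchut, Golse, and Pallard
\cite{BGP}. This mechanism has been used to study the regularity of fields
\cite{BGP,BB} and particle flows in rough fields \cite{JM}. We have not seen
it used as a substitute for averaging in an existence proof. Correctors as
test functions are familiar from homogenization. The frequency cut-off is
Friedrichs' method, and solving a Vlasov equation with smooth interaction
through its flow goes back to \cite{BH,Do}. The truncation is a light form of
the renormalization in \cite{DL,KRST}, and the tail bound \eqref{tail} is used
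in \cite{KRST} to prove conservation of mass. Lemma~\ref{enest}, with its
proof and its constant, is due to Kiessling and Tahvildar-Zadeh
\cite[Prop.~3.1]{KT}, up to normalization and a free parameter. The weaker
size condition comes from their estimate. For classical solutions of
\eqref{vl}--\eqref{rhodef} we refer to \cite{KRST2,Lee}.

\section{The linear Klein-Gordon equation}

We write $\|\cdot\|_p$ for the $L^p$-norm, $h(t)$ for $h(t,\cdot)$, and $B_R$
for the closed ball of radius $R$ about $0$ in $\R^3$. With
$\Lambda:=(1-\Delta)^{1/2}$ the norm of $H^{\pm1}=H^{\pm1}(\R^3)$ is
$\|\Lambda^{\pm1}h\|_2$, so that $H^{-1}$ is the dual of $H^1$. For
$g=g(x,v)$ we put
\[
\rho_g:=\int g\,dv,\qquad \kin g:=\iint\sqrt{1+|v|^2}\,|g|\,dx\,dv,
\]
and $L^1_{\mathrm{kin}}(\R^6)$ is the space defined by this norm.

For $n\in\N$ let $P_n$ be the Fourier multiplier whose symbol is the indicator
function of $B_n$, and let $\Bn:=P_nL^2(\R^3;\R)$, with the $L^2$-norm. By
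Plancherel's theorem and the Cauchy-Schwarz inequality, every $h\in\Bn$ is
smooth and
\begin{equation}\label{bern}
\|\pa^\alpha h\|_2+\|\pa^\alpha h\|_\infty\le C_{n,\alpha}\|h\|_2,
\qquad\alpha\in\N_0^3.
\end{equation}
The projection $P_n$ is convolution with an even function $\delta_n\in\Bn$,
and in this form it also maps $L^1(\R^3)$ to $\Bn$.

Let $\uno\in H^1$, $\unt\in L^2$, and $\sigma\in\cs([0,\infty[;H^{-1})$.
Duhamel's formula
\begin{equation}\label{duhamel}
u(t)=\cos(t\Lambda)\,\uno+\frac{\sin(t\Lambda)}{\Lambda}\,\unt
+\int_0^t\frac{\sin((t-s)\Lambda)}{\Lambda}\,\sigma(s)\,ds
\end{equation}
defines a distributional solution
$u\in\cs([0,\infty[;L^2)\cap\cs^1([0,\infty[;H^{-1})$ of
\begin{equation}\label{linkg}
\pa_t^2u-\Delta u+u=\sigma,\qquad u(0)=\uno,\quad\pa_tu(0)=\unt.
\end{equation}
The function $P_nu\in\cs^2([0,\infty[;\Bn)$ solves the same problem with source
$P_n\sigma$ and data $P_n\uno$, $P_n\unt$. It is the only solution in this
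class, since in $\Bn$ the problem is a linear ordinary differential equation.

\begin{lemma}\label{corrector}
Let $z\in\cs^2([0,\infty[;\Bn)$ solve $\pa_t^2z-\Delta z+z=\sigma$ with
$z(0)=\pa_tz(0)=0$. Then there are $\R^3$-valued functions $w\in\cs^1$ and
$r\in\cs$ of $(t,x,v)\in[0,\infty[\times\R^6$ such that
\begin{equation}\label{decomp}
\pa_xz=Dw+r,
\end{equation}
and for $t\ge0$ and $|v|\le R$,
\begin{align*}
\|w(t,\cdot,v)\|_2+\|\pa_vw(t,\cdot,v)\|_2
&\le C_R\int_0^t\hm{\sigma(s)}\,ds,\\
\|r(t,\cdot,v)\|_2&\le C_R\,\hm{\sigma(t)}.
\end{align*}
The constant $C_R$ depends only on $R$.
\end{lemma}

\begin{proof}
The symbol $\ell=1+|\xi|^2-(\hat v\cdot\xi)^2$ of $L_v$ satisfies
\[
\ell\ge\frac{1+|\xi|^2}{1+|v|^2},\qquad|\pa_v\ell|\le2|\xi|^2.
\]
For $|v|\le R$ the symbol $i\xi/\ell$ of $M_v:=\pa_xL_v^{-1}$ and its first
$v$-derivatives are therefore bounded by $C_R(1+|\xi|^2)^{-1/2}$. Thus $M_v$
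and $\pa_vM_v$ map $H^{-1}$ to $L^2$ with norms at most $C_R$. Put
\[
w:=M_v(\hat v\cdot\pa_xz-\pa_tz),\qquad r:=M_v\sigma.
\]
These are Fourier integrals over the bounded set $B_n$, so they have the
stated regularity. Applying \eqref{factor} to $z$ and then $M_v$ to the result
gives \eqref{decomp}. The estimates follow, because by \eqref{duhamel}
\[
\hm{\pa_xz(t)}+\hm{\pa_tz(t)}\le2\int_0^t\hm{\sigma(s)}\,ds.\qedhere
\]
\end{proof}

\section{Global solutions of the regularized system}

We regularize by applying $P_n$ to the source and to the data of the field.
The Vlasov equation and its initial datum are left unchanged.

\begin{theorem}\label{regsys}
Let $0\le\fn\in L^1_{\mathrm{kin}}(\R^6)$, $\uno\in H^1$, $\unt\in L^2$, and
$n\in\N$. There is a field $u_n\in\cs^2([0,\infty[;\Bn)$ with
$u_n(0)=P_n\uno$ and $\pa_tu_n(0)=P_n\unt$ which has the following properties.
The flow $Z_n(t)=(X_n,V_n)(t)$, $Z_n(0)=\mathrm{id}$, of
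\begin{equation}\label{char}
\dot x=\hat v,\qquad\dot v=-\pa_xu_n(t,x)
\end{equation}
consists of measure preserving diffeomorphisms of $\R^6$, and with
$f_n(t):=\fn\circ Z_n(t)^{-1}$ and $\rho_n(t):=\rho_{f_n(t)}$ we have
\begin{equation}\label{regkg}
\pa_t^2u_n-\Delta u_n+u_n=-P_n\rho_n.
\end{equation}
\end{theorem}

\begin{proof}
We regard
\begin{gather*}
\dot X=\hat V,\qquad\dot V=-(\pa_xu)\circ X,\\
\ddot u=\Delta u-u-\iint\delta_n(\cdot-X(x,v))\,\fn(x,v)\,dx\,dv
\end{gather*}
as an ordinary differential equation for $((X,V)-\mathrm{id},u,\dot u)$ in the
Banach space $\cs_b(\R^6;\R^6)\times\Bn\times\Bn$, with initial value
$(0,P_n\uno,P_n\unt)$. The maps $v\mapsto\hat v$ and
$y\mapsto\delta_n(\cdot-y)\in\Bn$ are bounded and Lipschitz. By \eqref{bern},
$\Delta$ is bounded on $\Bn$, $\|\pa_xu\|_\infty\le C_n\|u\|_2$, and
\[
\|(\pa_xu)\circ X-(\pa_x\tilde u)\circ\tilde X\|_\infty
\le C_n\|u-\tilde u\|_2+C_n\|u\|_2\,\|X-\tilde X\|_\infty.
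\]
So the right hand side is Lipschitz on bounded sets and grows at most
linearly, and the Picard-Lindel\"of theorem gives a global solution. The
vector field in \eqref{char} is divergence free, and it is bounded together
with its $(x,v)$-derivatives on bounded time intervals. By Liouville's theorem
its flow consists of measure preserving diffeomorphisms. A change of variables
now turns the integral above into $\delta_n*\rho_n=P_n\rho_n$.
\end{proof}

Three facts can be read off from $f_n(t)=\fn\circ Z_n(t)^{-1}$. First,
$f_n(t)\ge0$ has the same distribution function as $\fn$, and hence the same
$L^p$-norms. Second, since $|\hat v|<1$,
\begin{equation}\label{tail}
\iint_{|x|>R+t}f_n(t)\,dx\,dv\le\iint_{|x|>R}\fn\,dx\,dv.
\end{equation}
Third, let $g=f_n$ or $g=\min(f_n,k)$ with $k>0$, and let $\vphi(t,x,v)$ be a
bounded $\cs^1$ function with bounded first derivatives. Differentiating
$\iint g(t)\vphi(t)=\iint g(0)\,\vphi(t,Z_n(t))$ we get
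\begin{equation}\label{weak}
\frac d{dt}\iint g\,\vphi\,dx\,dv
=\iint g\,(D\vphi-\pa_xu_n\cdot\pa_v\vphi)\,dx\,dv.
\end{equation}

\begin{lemma}\label{conservation}
The energy \eqref{energy} of $(f_n,u_n)$ is independent of $t$.
\end{lemma}

\begin{proof}
Along the flow,
$\frac d{dt}\bigl(\sqrt{1+|V_n|^2}+u_n(t,X_n)\bigr)=(\pa_tu_n)(t,X_n)$, and
this is uniformly bounded on bounded time intervals. Integration against $\fn$
gives $\frac d{dt}(E_K+E_C)=\int\rho_n\,\pa_tu_n\,dx$. By \eqref{regkg}, and
since $P_n$ is symmetric and fixes $\pa_tu_n$,
\[
\frac d{dt}E_F=-\int(P_n\rho_n)\,\pa_tu_n\,dx=-\int\rho_n\,\pa_tu_n\,dx.
\qedhere
\]
\end{proof}

\section{Weak solutions}

A single estimate yields both the a-priori bounds and the compactness of the
source of the field. We use Sobolev's inequality in the sharp form
\cite[Thm.~8.3]{LL}
\begin{equation}\label{sobolev}
3(\pi/2)^{4/3}\|u\|_6^2\le\|\pa_xu\|_2^2,\qquad u\in H^1(\R^3),
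\end{equation}
and we set
\[
C_*:=\frac{3\pi}2\Bigl(\frac{15}{16}\Bigr)^{1/3}.
\]

\begin{lemma}[cf.\ \cite{KT}]\label{enest}
For $0\le g\in L^1_{\mathrm{kin}}(\R^6)\cap L^{3/2}(\R^6)$, $u\in H^1$, and
$\theta>0$,
\begin{equation}\label{coupling}
\int\rho_g\,|u|\,dx\le\theta\kin g
+\frac{\|g\|_{3/2}}{2\theta C_*}\,\|\pa_xu\|_2^2.
\end{equation}
In particular,
\begin{equation}\label{rhoest}
\hm{\rho_g}^2\le\frac2{C_*}\kin g\,\|g\|_{3/2}.
\end{equation}
\end{lemma}

\begin{proof}
We have $|u|\le\theta|v|+h$ with $h(x,v):=(|u(x)|-\theta|v|)_+$. Hence the left
hand side of \eqref{coupling} is at most $\theta\kin g+\|g\|_{3/2}\|h\|_3$. By
polar coordinates in $v$ and \eqref{sobolev},
\[
\|h\|_3^3=\frac{4\pi}{\theta^3}\|u\|_6^6\int_0^1(1-s)^3s^2\,ds
=\frac{\pi}{15\,\theta^3}\|u\|_6^6
\le\Bigl(\frac{\|\pa_xu\|_2^2}{2\theta C_*}\Bigr)^3.
\]
This proves \eqref{coupling}. For \eqref{rhoest} take the supremum over
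$\|u\|_{H^1}\le1$ and minimize in $\theta$.
\end{proof}

\begin{lemma}\label{compact}
Suppose that $0\le g_n\rightharpoonup g$ in $L^2(\R^6)$, that $\kin{g_n}$ is
bounded, and that $\sup_n\iint_{|x|>R}g_n\,dx\,dv\to0$ as $R\to\infty$. Then
$g\ge0$, $\kin g\le\liminf\kin{g_n}$, $g_n\rightharpoonup g$ in $L^1(\R^6)$,
and $\rho_{g_n}\to\rho_g$ strongly in $H^{-1}$.
\end{lemma}

\begin{proof}
Let $\chi_R$ be the indicator function of $B_R\times B_R$. Weak limits
preserve the sign. The bound on $\kin g$ follows by testing with
$\chi_R\sqrt{1+|v|^2}$ and letting $R\to\infty$. Since
$\iint_{|v|>R}g_n\le\kin{g_n}/R$, the tails $(1-\chi_R)g_n$ and $(1-\chi_R)g$
tend to $0$ in $L^1$ as $R\to\infty$, uniformly in $n$. This gives the weak
convergence in $L^1$. By \eqref{rhoest} and
$\|\cdot\|_{3/2}\le\|\cdot\|_1^{1/3}\|\cdot\|_2^{2/3}$, the spatial densities
of the tails tend to $0$ in $H^{-1}$, again uniformly in $n$. Finally, for
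fixed $R$ we have $\rho_{\chi_Rg_n}\rightharpoonup\rho_{\chi_Rg}$ in
$L^2(B_R)$, and this space embeds compactly into $H^{-1}$ by Rellich's theorem
and duality.
\end{proof}

We can now state and prove the existence theorem.

\begin{theorem}\label{main}
Let $p\in[2,\infty]$ and $1/p+1/q=1$. Consider data
$0\le\fn\in L^1_{\mathrm{kin}}(\R^6)\cap L^p(\R^6)$, $\uno\in H^1(\R^3)$,
$\unt\in L^2(\R^3)$ with
\begin{equation}\label{old}
\|\fn\|_1^{(3-q)/3}\|\fn\|_p^{q/3}
<\frac{\pi}{2q}\,3^{7/3}\Bigl(\frac q{q+3}\Bigr)^{(q+3)/3},
\end{equation}
or, more generally, with
\begin{equation}\label{new}
\|\fn\|_{3/2}<C_*.
\end{equation}
Then there are
\[
f\in L^\infty([0,\infty[;L^p(\R^6)),\qquad u\in L^\infty([0,\infty[;H^1(\R^3))
\]
with $\pa_tu\in L^\infty([0,\infty[;L^2(\R^3))$ and with these properties:
\begin{itemize}
\item[{\rm(a)}] The equations \eqref{vl}--\eqref{rhodef} hold in the sense of
distributions for $t>0$.
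\item[{\rm(b)}] The triple $(f,u,\pa_tu)$ is weakly continuous from
$[0,\infty[$ to $L^2(\R^6)\times L^2(\R^3)\times L^2(\R^3)$, and it equals
$(\fn,\uno,\unt)$ at $t=0$.
\item[{\rm(c)}] For every $t\ge0$ we have $f(t)\ge0$ a.e.,
$\|f(t)\|_p\le\|\fn\|_p$, and $\|f(t)\|_1=\|\fn\|_1$. With
$j:=\int\hat vf\,dv$, the equation $\pa_t\rho+\operatorname{div}j=0$ holds in
$\mathcal D'(]0,\infty[\times\R^3)$.
\end{itemize}
\end{theorem}

\noindent{\bf Remark.} Condition \eqref{old} is the hypothesis of
\cite[Thm.~4.2]{KRST}, where conservation of mass is stated for almost all
$t$. As usual, $\pa_xu\cdot\pa_vf$ means $\operatorname{div}_v(f\,\pa_xu)$,
and for $p=\infty$ the space for $f$ is read as
$L^\infty([0,\infty[\times\R^6)$.

\begin{proof}[Proof of Theorem~\ref{main}]
We first check that \eqref{old} implies \eqref{new}. By H\"older's inequality
the left hand side of \eqref{old} is at least $\|\fn\|_{3/2}$. Since
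$1\le q\le2$, the cube of its right hand side is
\[
\Bigl(\frac{3\pi}2\Bigr)^3\frac{81}{(q+3)^3}\Bigl(\frac q{q+3}\Bigr)^q
\le\Bigl(\frac{3\pi}2\Bigr)^3\cdot\frac{81}{64}\cdot\frac25<C_*^3.
\]
So we assume \eqref{new}. Note that $\fn\in L^2$ by interpolation. Let
$(f_n,u_n)$ be given by Theorem~\ref{regsys}.

\smallskip
\emph{Step 1: Bounds.} Let $\kappa:=\|\fn\|_{3/2}/C_*$ and fix
$\theta\in\,]\kappa,1[$. By \eqref{coupling} the energy of $(f_n,u_n)$ is at
least $(1-\theta)E_K+(1-\kappa/\theta)E_F$. By Lemma~\ref{conservation} it
equals its initial value. This value is bounded in $n$ by \eqref{rhoest},
since $P_n$ is a contraction on $H^1$ and on $L^2$. Using \eqref{rhoest} once
more for $\rho_n$, we obtain, with $C$ independent of $n$ and $t\geq 0$,
\begin{equation}\label{bounds}
\kin{f_n(t)}+\|u_n(t)\|_{H^1}+\|\pa_tu_n(t)\|_2+\hm{\rho_n(t)}\le C.
\end{equation}

\emph{Step 2: The limit of the densities.} For $\vphi\in\cs^\infty_c(\R^6)$
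the functions $t\mapsto\iint f_n(t)\vphi$ are bounded and Lipschitz, uniformly
in $n$, by \eqref{weak}, \eqref{bounds}, and $\|f_n(t)\|_2=\|\fn\|_2$. We apply
the Arzel\`a-Ascoli theorem to a countable set of such $\vphi$ which is dense
in $L^2$. Along a diagonal subsequence, which we fix from now on,
\[
f_n(t)\rightharpoonup f(t)\quad\text{in }L^2(\R^6)\text{ for every }t\ge0,
\]
where $f$ is weakly continuous, hence measurable, and $f(0)=\fn$. The set
$\{g\in L^2:g\ge0,\ \|g\|_p\le\|\fn\|_p\}$ is closed and convex, so it contains
$f(t)$. By \eqref{tail}, \eqref{bounds}, and Lemma~\ref{compact}, for every
$t$ we have $\kin{f(t)}\le C$ and
\begin{equation}\label{rhoconv}
f_n(t)\rightharpoonup f(t)\ \text{ in }L^1(\R^6),\qquad
\rho_n(t)\to\rho(t):=\rho_{f(t)}\ \text{ in }H^{-1}.
\end{equation}
In particular $\|f(t)\|_1=\|\fn\|_1$, and $f$ inherits \eqref{tail}. Hence
Lemma~\ref{compact} also applies to $f(t_m)$ whenever $t_m\to t$, which shows
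that $\rho\in\cs([0,\infty[;H^{-1})$.

For $\vphi\in\cs^\infty_c(]0,\infty[\times\R^3)$, \eqref{weak} gives
$\iiint f_n\,D\vphi\,dx\,dv\,dt=0$. By \eqref{rhoconv} and dominated
convergence in $t$ the same holds for $f$. This is the continuity equation,
and (c) is proved.

\smallskip
\emph{Step 3: The limit of the fields.} Define $u$ by \eqref{duhamel} with
$\sigma=-\rho$. Then \eqref{kg} holds, and $u$ takes the prescribed data. The
difference
\[
z_n:=u_n-P_nu\in\cs^2([0,\infty[;\Bn)
\]
solves the Klein-Gordon equation with zero data and source
$\sigma_n:=P_n(\rho-\rho_n)$. By \eqref{bounds}, \eqref{rhoconv}, and
dominated convergence,
\begin{equation}\label{source}
\int_0^T\hm{\sigma_n(t)}^2\,dt\to0\quad\text{for every }T>0.
\end{equation}
By \eqref{duhamel} it follows that $(z_n,\pa_tz_n)(t)\to0$, and hence
$(u_n,\pa_tu_n)(t)\to(u,\pa_tu)(t)$, in $L^2\times H^{-1}$ for every $t$. So
\eqref{bounds} gives $\|u(t)\|_{H^1}+\|\pa_tu(t)\|_2\le C$. The pair
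$(u,\pa_tu)$ is continuous in $L^2\times H^{-1}$ and bounded in
$H^1\times L^2$, so it is weakly continuous in $H^1\times L^2$. This proves
(b), and only \eqref{vl} remains.

\smallskip
\emph{Step 4: The Vlasov equation.} Let
$\vphi\in\cs^\infty_c(]0,\infty[\times\R^6)$ be supported in
$Q:=[0,T]\times B_R\times B_R$, and put $\psi:=\pa_v\vphi$. By \eqref{weak},
\[
\int_Qf_n\,(D\vphi-\psi\cdot\pa_xP_nu)=\int_Qf_n\,\psi\cdot\pa_xz_n=:I_n.
\]
By dominated convergence in $t$, $f_n\rightharpoonup f$ weakly and
$\pa_xP_nu\to\pa_xu$ strongly in $L^2(Q)$. The left hand side therefore tends
to $\int_Qf\,(D\vphi-\pa_xu\cdot\pa_v\vphi)$, and we have to show that
$I_n\to0$.

By Lemma~\ref{corrector} and \eqref{source},
\[
\pa_xz_n=Dw_n+r_n,\qquad\text{where }\ w_n,\ \pa_vw_n,\ r_n\to0
\ \text{ in }L^2(Q).
\]
Fix $k>0$ and let $g_n:=\min(f_n,k)$. We use \eqref{weak} for $g_n$ with the
test function $\psi\cdot w_n\in\cs^1_c(]0,\infty[\times\R^6)$ and find
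\[
\int_Qg_n\,\psi\cdot\pa_xz_n
=\int_Qg_n\bigl(\psi\cdot r_n-(D\psi)\cdot w_n
+\pa_xu_n\cdot\pa_v(\psi\cdot w_n)\bigr).
\]
This tends to $0$ as $n\to\infty$, because $0\le g_n\le k$ and $\pa_xu_n$ is
bounded in $L^2(Q)$. On the other hand,
$\|f_n(t)-g_n(t)\|_2=\|(\fn-k)_+\|_2$ for all $n$ and $t$, and $\pa_xz_n$ is
bounded in $L^2(Q)$. Hence
\[
\limsup_{n\to\infty}|I_n|\le C_\vphi\,\|(\fn-k)_+\|_2
\]
with $C_\vphi$ independent of $k$. Since $\fn\in L^2$, the right hand side
tends to $0$ as $k\to\infty$. This proves (a).
\end{proof}

\end{document}
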